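\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mR}{\mathcal R}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\cR}{\check R}
\newcommand{\bp}{\mathbf p}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\res}{\operatorname*{Res}}

\newtheorem{theor}{Theorem}
\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Commutativity of spin Macdonald-Ruijsenaars operators:}

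\vspace{3mm}

{\Large\bf associative Yang-Baxter equation and a three-body criterion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
Matushko and Zotov attached matrix-valued difference operators to a unitary $R$-matrix and proved that they commute for the Baxter-Belavin $R$-matrix. They conjectured the same for every unitary solution of the quantum and associative Yang-Baxter equations. We prove this conjecture. We then drop the associative equation and obtain a necessary and sufficient condition: under two nondegeneracy assumptions, the operators commute for any number of particles iff they commute for three. This criterion is not a formal consequence of the Yang-Baxter equation and unitarity. In the degenerate normalization $\phi(z)=1/z$ we give an $R$-matrix whose operators commute for three particles but not for four.
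\end{abstract}

{\small\tableofcontents}

\subsection*{\underline{Main notations:}}

{\small
$N$ -- number of particles, with coordinates $z=(z_1,\dots,z_N)$ and spin space $\mH=(\mC^M)^{\otimes N}$;

$u_i=z_i-z_{i+1}$; \ $[1,k]=\{1,\dots,k\}$; \ $I^c$ -- complement of $I$ in $[1,N]$;

$p_i$ -- the shift $z_i\to z_i-\eta$, $\eta\neq0$; \ $\bp_I=\prod_{i\in I}p_i$; \ $\bp=p_1\cdots p_N$;

$f_{I,J}$ -- the product of $\phi(z_j-z_i)$ over $i\in I$, $j\in J$;

$P_{ij}$, $s_{ij}$ -- transpositions of tensor factors and of coordinates; \ $\hat s_{ij}=P_{ij}s_{ij}$;

$\cR(u)=R_{12}(u)P_{12}$; \ $\cR_i(u)$ -- the same matrix acting in the factors $i,i+1$;

$\mU_N$ -- the unital subalgebra of $\End(\mH)$ generated by all values of $\cR_1,\dots,\cR_{N-1}$;

$\overrightarrow{\prod}$, $\overleftarrow{\prod}$ -- products whose index increases, respectively decreases, from left to right.
}

\section{Introduction}

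Ruijsenaars \cite{Ruij} proved that his elliptic difference operators commute by means of a family of functional identities. Spin versions built from the trigonometric ${\rm GL}_2$ $R$-matrix appeared in \cite{Uglov,LPS}. Matushko and Zotov \cite{MZ1} defined such operators for a general unitary $R$-matrix and showed that their commutativity amounts to an infinite family of $R$-matrix identities. This paper is about the question of which $R$-matrices satisfy these identities.

\paragraph{Spin operators.}
We treat the elliptic, trigonometric and rational cases together:
\begin{equation}\label{phi}
\begin{array}{c|c|c}
\phi(\hbar,z)&\wp(z)&\Gamma\\ \hline
\vartheta'(0)\vartheta(\hbar+z)/(\vartheta(\hbar)\vartheta(z))&\text{Weierstrass function}&\mZ\oplus\mZ\tau\\
\pi\cot\pi\hbar+\pi\cot\pi z&\pi^2/\sin^2\pi z&\mZ\\
1/\hbar+1/z&1/z^2&\{0\}
\end{array}
\end{equation}
Here $\vartheta$ is the odd Jacobi theta function and $\Gamma$ is the group of periods of $\wp$. Fix $\hbar\notin\Gamma$ and write $\phi(z)=\phi(\hbar,z)$, so that $\phi(z)\phi(-z)=\wp(\hbar)-\wp(z)$. A {\em unitary $R$-matrix} is a meromorphic function $R:\mC\to\End(\mC^M\otimes\mC^M)$ satisfying the quantum Yang-Baxter equation (QYB) and the unitarity condition:
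\begin{gather}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u),\label{QYB}\\
R_{12}(u)R_{21}(-u)=\phi(u)\phi(-u)\,{\rm Id}.\label{unit}
\end{gather}
Put $\bar R=R/\phi$. The operators of \cite{MZ1} are
\begin{equation}\label{Dk}
\mD_k=\sum_{|I|=k}\mD^I,\qquad
\mD^I=f_{I,I^c}\,\bar\mR_I\,\bp_I\,\bar\mR_I^{-1},\qquad
\bar\mR_I=\overrightarrow{\prod_{i\in I}}\ \overleftarrow{\prod_{j\notin I,\ j<i}}\bar R_{ji}(z_j-z_i).
\end{equation}

\paragraph{Associative Yang-Baxter equation.}
The main theorem of \cite{MZ1} states that the $\mD_k$ commute for the Baxter-Belavin $R$-matrix, and hence for its degenerations. The $R$-matrix of $U_q(\widehat{\rm gl}_M)$ was added in \cite{MZ2}, and two graded trigonometric $R$-matrices in \cite{MZ3}. These proofs use the poles and periods of the particular matrix.

The Baxter-Belavin matrix belongs to a family $R^\la(z)$ which solves the associative Yang-Baxter equation (AYBE) \cite{FK,Pol}:
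\begin{equation}\label{AYBE}
R^x_{12}R^y_{23}=R^y_{13}R^{x-y}_{12}+R^{y-x}_{23}R^x_{13},\qquad R^\la_{ij}=R^\la_{ij}(z_i-z_j).
\end{equation}
It was conjectured in \cite[Section 5]{MZ1} that (\ref{QYB}), (\ref{unit}) and (\ref{AYBE}) alone imply commutativity. Of the required identities, those with $k=1$ were obtained there in this way.

\paragraph{Purpose of the paper} is first to prove this conjecture, and then to replace the AYBE by a condition which is also necessary.

\begin{theor}\label{th1}
Let $R^\la(z)$ be meromorphic in $(\la,z)\in\mC^2$. Suppose that it satisfies (\ref{AYBE}), and that it satisfies (\ref{QYB}) and (\ref{unit}) with $\phi=\phi(\la,\cdot)$ identically in $\la$. Let $R=R^\hbar$, where $\hbar\notin\Gamma$ is any value at which the family is defined. Then $[\mD_k,\mD_l]=0$ for all $N$, $k$, $l$ and $\eta$.
\end{theor}

Nothing is assumed about residues, periods or growth of $R^\la(z)$.

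The AYBE is not necessary for commutativity: the $U_q(\widehat{\rm gl}_M)$ matrix violates it for $M>2$, see \cite{MZ1,MZ3}. An obviously necessary condition is commutativity for $N=3$. With $W_i(u)=\cR_i(u)\cR_i(-u-\eta)$ this is the {\em three-body identity}
\begin{equation}\label{three}
\begin{aligned}
&\cR_1(x-\eta)W_2(x+y-\eta)\cR_1(-x)+W_1(x)W_2(y-\eta)+\cR_2(y)W_1(x+y)\cR_2(-y-\eta)\\
&=\cR_1(x)W_2(x+y)\cR_1(-x-\eta)+W_2(y)W_1(x-\eta)+\cR_2(y-\eta)W_1(x+y-\eta)\cR_2(-y).
\end{aligned}
\end{equation}
The best statement one could hope for is that (\ref{three}) is always sufficient. We prove this under two conditions:
\begin{itemize}
\item[(A)] the values of $\cR$ lie in the unital algebra generated by the matrices $\cR(u)\cR(v)\cR(-u-v)$;
\item[(B)] for $4\le n\le N$ the centre of $\mU_n$ contains no nonzero nilpotent elements.
\end{itemize}
Condition (A) rules out purely exponential dependence on the spectral parameter. Condition (B) holds, for instance, if $\cR(u)$ is Hermitian for real $u$. Both are discussed in Section \ref{s51}.

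\begin{theor}\label{th2}
Let $\phi$ be any of the functions (\ref{phi}), $\hbar\notin\Gamma$ and $N\ge3$. Let $R$ be a unitary $R$-matrix satisfying (A) and (B). The operators $\mD_1,\dots,\mD_N$ commute for all $\eta$ iff (\ref{three}) holds for all $x,y,\eta$.
\end{theor}

The definitions (\ref{QYB})--(\ref{Dk}) also make sense for $\phi(z)=1/z$, the limit $\hbar\to\infty$ of the rational case. There the unconditional statement is false.

\begin{theor}\label{th3}
For $\phi(z)=1/z$ there is a unitary $R$-matrix with $M=15$ and $\res_{z=0}R(z)=P_{12}$ such that, for every $\eta\neq0$, the operators (\ref{Dk}) commute for $N=3$ and do not commute for $N=4$.
\end{theor}

We do not know whether (A) and (B) can be removed from Theorem \ref{th2} for the functions (\ref{phi}).

\paragraph{Remark.}
The proof of Theorem \ref{th1} is a matrix version of the method of Cherednik \cite{Cher} and Komori-Hikami \cite{KH}, who obtain the scalar operators from products of Shibukawa-Ueno operators \cite{SU} at special spectral parameters (see also \cite{Ch}). The elements $g_{ij}$ used below are those in the $R$-matrix Dunkl operators of Chalykh and Matushko \cite{ChM}, and their quadratic relations go back to Fomin and Kirillov \cite{FK}. The paper \cite{ChM} treats the differential case and announces an extension to the models of \cite{MZ1}. We have not seen that extension, and its method may overlap with Section \ref{s3}. It relies on the AYBE, which plays no role in Theorems \ref{th2} and \ref{th3}. In the scalar case a reduction to one functional equation is due to Ruijsenaars \cite{Ruij}. A criterion of a similar kind for nearest-neighbour spin chains is proved in \cite{SSI}.

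\paragraph{The paper is organized as follows.}
Section \ref{s2} describes the symmetry of the operators and the structure of their commutators. Theorem \ref{th1} is proved in Section \ref{s3} and Theorem \ref{th2} in Section \ref{s4}. Section \ref{s5} discusses the hypotheses and proves Theorem \ref{th3}. Two technical steps of Section \ref{s4} are placed in the Appendices.

\section{Spin operators and their commutators}\label{s2}

In this section $R$ is any unitary $R$-matrix and the form of $\phi$ is irrelevant.

\subsection{Action of the symmetric group}

Operators act on meromorphic functions $\psi:\mC^N\to\mH$. For $w\in S_N$ let $(s_w\psi)(z)=\psi(z_{w(1)},\dots,z_{w(N)})$, let $P_w$ be the corresponding permutation of tensor factors, and put $\hat s_w=P_ws_w$. By (\ref{QYB}) and (\ref{unit}) the operators
\begin{equation}\label{sigma}
\si_i=\bar R_{i,i+1}(u_i)\,\hat s_{i,i+1}=\phi(u_i)^{-1}\cR_i(u_i)\,s_{i,i+1}
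\end{equation}
define a representation $w\mapsto\si_w$ of $S_N$. Each $\si_w$ is an invertible $\mU_N$-valued function times $s_w$. We call $\psi$ {\em invariant} if $\si_w\psi=\psi$ for all $w$.

For $|I|=k$ let $w_I$ be the permutation which is increasing on $[1,k]$ and on its complement, and maps $[1,k]$ onto $I$. Multiplying out (\ref{sigma}) gives $\si_{w_I}=\bar\mR_I\hat s_{w_I}$, as in \cite[Lemma 2.2]{MZ1}. Hence
\begin{equation}\label{cov}
\mD^I=\si_{w_I}\,f_{[1,k],[1,k]^c}\,\bp_{[1,k]}\,\si_{w_I}^{-1},\qquad \si_w\mD^I\si_w^{-1}=\mD^{w(I)}.
\end{equation}
The second formula holds because $\mD^{[1,k]}$ commutes with $\si_i$ for $i\ne k$. Thus $\mD_k$ commutes with all $\si_w$, and its coefficients take values in $\mU_N$. They depend on differences of coordinates only, so $\mD_N=\bp$ commutes with every $\mD_k$.

A {\em difference operator} is a finite sum $L=\sum_\nu a_\nu(z)\,p_1^{\nu_1}\cdots p_N^{\nu_N}$ with meromorphic $\End(\mH)$-valued coefficients. Conjugation by $\si_w$ turns the term with exponent $\nu$ into a term with exponent $w\nu$.

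\begin{lemma}\label{linv}
A difference operator which annihilates all invariant functions is zero. A difference operator which preserves the space of invariant functions commutes with all $\si_w$.
\end{lemma}
\begin{proof}
Take a generic point $z^0$. The points $z^0-\eta\mu$, where $\mu$ runs over the exponents of $L$, and their permutations are all distinct. Fix $\nu$ and choose a polynomial $h$ equal to $1$ at $z^0-\eta\nu$ and to $0$ at all the other points. For $v\in\mH$ the function $\psi=\sum_w\si_w(hv)$ is invariant, and $(L\psi)(z^0)=a_\nu(z^0)v$. This proves the first claim. For the second, apply the first to $\si_wL\si_w^{-1}-L$.
\end{proof}

\subsection{Structure of the commutators}

For $k,l\ge0$ define a function $\mF_{k,l}(z;\eta)$ of $k+l$ particles by
\begin{equation}\label{Fkl}
\mF_{k,l}\,\bp=\sum_{I\subset[1,k+l],\ |I|=k}[\mD^I,\mD^{I^c}].
\end{equation}
Clearly $\mF_{k,l}=-\mF_{l,k}$ and $\mF_{0,l}=0$, so the first nontrivial case is $\mF_{1,2}$. The equations $\mF_{k,l}=0$ are the $R$-matrix identities of \cite{MZ1}. The next lemma is \cite[Theorem 1]{MZ1} in the form that we need.

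\begin{lemma}\label{lred}
The $N$-particle operators commute iff $\mF_{k,l}=0$ for all $k+l\le N$. If $\mF_{k,l}=0$ for all $k+l<N$, then
\begin{equation}\label{comm}
[\mD_k,\mD_l]=0\quad(k+l\ne N),\qquad [\mD_k,\mD_l]=\mF_{k,l}\,\bp\quad(k+l=N).
\end{equation}
\end{lemma}
\begin{proof}
The term $[\mD^I,\mD^J]$ carries the shift $\bp_C^2\bp_B$, where $C=I\cap J$ and $B=(I\cup J)\setminus C$. Put $D=(I\cup J)^c$. By (\ref{cov}) it suffices to consider the shifts for which $C<B<D$ are consecutive intervals. For $I'\subset B$ and $J'=B\setminus I'$, definition (\ref{Dk}) gives
$$
\mD^{C\cup I'}=f_{C,J'}\,f_{C\cup I',D}\;\bp_C\,\mD_B^{I'},
$$
where $\mD_B^{I'}$ is the operator (\ref{Dk}) for the particles of $B$ alone. The functions $f_{C,I'}$ and $f_{J',D}$ commute with $\bp_C\bp_{I'}$. Therefore
$$
\mD^{C\cup I'}\mD^{C\cup J'}=\kappa\;\bp_C^2\,\mD_B^{I'}\mD_B^{J'},\qquad
\kappa=f_{C,B}f_{B,D}f_{C,D}\cdot(\bp_Cf_{C,D}\bp_C^{-1}),
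$$
and $\kappa$ does not depend on $I'$. So the coefficient of $\bp_C^2\bp_B$ in $[\mD_k,\mD_l]$ is $\kappa\,\mF_{k-|C|,\,l-|C|}$, written for the particles of $B$. Both claims follow, since $|B|=N$ occurs only when $C=\emptyset$ and $k+l=N$.
\end{proof}

\paragraph{Example. $k=1$:}
Put $r_i(u)=\cR_i(u)/\phi(u)$ and
$$
S_i^-(t)=r_{i-1}(z_{i-1}-t)\cdots r_1(z_1-t),\qquad S_i^+(t)=r_i(t-z_{i+1})\cdots r_{N-1}(t-z_N),
$$
$$
U_i(t)=S_i^-(t)\,S_i^-(t-\eta)^{-1},\qquad V_i(t)=S_i^+(t)\,S_i^+(t+\eta)^{-1}.
$$
By (\ref{cov}), $\mD^{\{i\}}=f_{\{i\},\{i\}^c}U_i(z_i)p_i$ and $\mD^{\{i\}^c}=f_{\{i\}^c,\{i\}}V_i(z_i)\bp_{\{i\}^c}$. Hence
\begin{equation}\label{F1}
\begin{aligned}
\mF_{1,N-1}=\sum_{i=1}^N\Big(&U_i(z_i)V_i(z_i-\eta)\prod_{j\ne i}\phi(z_j-z_i)\phi(z_i-z_j-\eta)\\
&-V_i(z_i)U_i(z_i+\eta)\prod_{j\ne i}\phi(z_i-z_j)\phi(z_j-z_i-\eta)\Big).
\end{aligned}
\end{equation}
For $N=3$, $x=u_1$, $y=u_2$, this is the left side of (\ref{three}) minus the right side.

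\section{Commutativity through AYBE}\label{s3}

Here we prove Theorem \ref{th1}. The coefficients of $[\mD_k,\mD_l]$ are meromorphic in $(\hbar,z)$, so it is enough to treat generic $\hbar$. In particular, we may assume that $R^{m\hbar}$ is defined for $0<|m|<N$.

\subsection{Skew-symmetry}

The conjecture does not assume skew-symmetry, so we derive it first. The converse implication, from skew-symmetry to the QYB, is known \cite{Pol2,LOZ}.

\begin{lemma}\label{lskew}
Under the hypotheses of Theorem \ref{th1}, $R^\la_{12}(z)=-R^{-\la}_{21}(-z)$.
\end{lemma}
\begin{proof}
Take $x=2\la$, $y=\la$ in (\ref{AYBE}), for the orders $(1,3,2)$ and $(1,2,3)$ of the indices:
$$
R^{2\la}_{13}R^\la_{32}=R^\la_{12}R^\la_{13}+R^{-\la}_{32}R^{2\la}_{12},\qquad
R^{2\la}_{12}R^\la_{23}=R^\la_{13}R^\la_{12}+R^{-\la}_{23}R^{2\la}_{13}.
$$
Multiply the first relation by $R^\la_{23}$ on the right and substitute the second. The two terms containing $R^{2\la}_{13}$ cancel by (\ref{unit}), because $\wp$ is even. What remains is
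$$
R^\la_{12}R^\la_{13}R^\la_{23}=-R^{-\la}_{32}R^\la_{13}R^\la_{12}.
$$
Compare this with (\ref{QYB}) and cancel the invertible factor $R^\la_{13}R^\la_{12}$.
\end{proof}

\subsection{Matrix Shibukawa-Ueno operators}

For $i\ne j$ put
\begin{equation}\label{G}
G_{ij}=f_{ij}+g_{ij},\qquad f_{ij}=\phi(z_j-z_i),\qquad g_{ij}=R_{ij}^{\la_i-\la_j}(z_i-z_j)\,\hat s_{ij},\qquad \la_i=-i\hbar.
\end{equation}
The $\la_i$ are constants and are not permuted by $\hat s_{ij}$. The operator $G_{ij}$ commutes with $p_ip_j$, and with $p_k$ and $G_{kl}$ for $k,l\notin\{i,j\}$. By (\ref{sigma}) and Lemma \ref{lskew},
\begin{equation}\label{proj}
G_{i,i+1}=(1+\si_i)\,\phi(-u_i),\qquad G_{i+1,i}=\phi(u_i)\,(1-\si_i).
\end{equation}

\begin{lemma}\label{lybe}
For distinct $i,j,k$ we have $G_{ij}G_{ik}G_{jk}=G_{jk}G_{ik}G_{ij}$.
\end{lemma}
\begin{proof}
The values of the $\la_i$ play no role here, so we may call the indices $1,2,3$. Write $z_{ij}=z_i-z_j$, $\alpha=\la_1-\la_2$ and $\beta=\la_2-\la_3$. Skew-symmetry and unitarity give
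$$
g_{ji}=-g_{ij},\qquad g_{ij}^2=\wp(\la_i-\la_j)-\wp(z_{ij}).
$$
Equation (\ref{AYBE}) with $x=\alpha$, $y=\alpha+\beta$ becomes
$R^\beta_{23}R^\alpha_{13}=R^\alpha_{12}R^{\alpha+\beta}_{23}+R^{\alpha+\beta}_{13}R^\beta_{21}$. Multiply it on the right by $\hat s_{23}\hat s_{12}=\hat s_{12}\hat s_{13}=\hat s_{13}\hat s_{23}$. This gives the first of the relations
\begin{equation}\label{FK}
g_{23}g_{12}=g_{12}g_{13}+g_{13}g_{23},\qquad g_{12}g_{23}=g_{23}g_{13}+g_{13}g_{12}.
\end{equation}
The second is the first with $1$ and $3$ exchanged.

Now expand $G_{12}G_{13}G_{23}-G_{23}G_{13}G_{12}$ by degree in $g$, moving the functions $f_{ij}$ to the left. The part of degree $0$ vanishes. In degree $1$ the terms with $g_{12}$ and $g_{23}$ cancel, leaving
$$
(f_{12}f_{21}-f_{23}f_{32})\,g_{13}=\big(\wp(z_{23})-\wp(z_{12})\big)g_{13}.
$$
The part of degree $2$ is
$$
f_{12}\,(g_{12}g_{13}+g_{13}g_{23}-g_{23}g_{12})+f_{23}\,(g_{12}g_{23}-g_{23}g_{13}-g_{13}g_{12})=0.
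$$
In degree $3$, eliminate $g_{12}g_{13}$ and $g_{13}g_{12}$ by (\ref{FK}):
$$
g_{12}g_{13}g_{23}-g_{23}g_{13}g_{12}=g_{23}^2g_{13}-g_{13}g_{23}^2=\big(\wp(z_{12})-\wp(z_{23})\big)g_{13}.
$$
This cancels the part of degree $1$.
\end{proof}

For intervals $A<B$ put $G_{A,B}=\overleftarrow{\prod}_{a\in A}\overrightarrow{\prod}_{b\in B}\,G_{ab}$. We call the inner product with fixed $a$ the {\em row} $a$. For intervals $A<B<C$,
\begin{gather}
G_{A,B\cup C}=G_{A,B}G_{A,C},\qquad G_{A\cup B,C}=G_{B,C}G_{A,C},\label{split}\\
G_{A,B}G_{A,C}G_{B,C}=G_{B,C}G_{A,C}G_{A,B}.\label{block}
\end{gather}
Relations (\ref{split}) only reorder commuting factors. Relation (\ref{block}) is Lemma \ref{lybe} when $A,B,C$ are single points. In general it follows by induction: cut one of the intervals in two by (\ref{split}) and apply (\ref{block}) to each piece.

\subsection{Proof of Theorem \ref{th1}}

For $1\le k<N$ define $Y_k=G_{[1,k],[1,k]^c}\,\bp_{[1,k]}$.

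\begin{predl}\label{pY}
The operators $Y_k$ commute, preserve the space of invariant functions, and act on it as $\mD_k$.
\end{predl}
\begin{proof}
{\em Commutativity.} For $k<l$ let $A=[1,k]$, $B=[1,l]\setminus A$ and $C=[1,l]^c$. The shift $\bp_A$ commutes with $G_{B,C}$, the shift $\bp_B$ with $G_{A,C}$, and $\bp_A\bp_B$ with $G_{A,B}$. So by (\ref{split})
$$
Y_kY_l=G_{A,B}G_{A,C}G_{B,C}\cdot\bp_AG_{A,C}\,\bp_A\bp_B,\qquad
Y_lY_k=G_{B,C}G_{A,C}G_{A,B}\cdot\bp_AG_{A,C}\,\bp_A\bp_B.
$$
These are equal by (\ref{block}).

{\em Invariance.} Let $\psi$ be invariant. The leftmost factor of $Y_k$ is $G_{k,k+1}$, so $Y_k\psi$ is fixed by $\si_k$ by (\ref{proj}). For $i\ne k$ we move $G_{i+1,i}$ through $Y_k$ from left to right.
If $i<k$, the rows $i+1$ and $i$ together equal $\overrightarrow{\prod}_b\,(G_{i+1,b}G_{i,b})$, and we use
$$
G_{i+1,i}\,G_{i+1,b}G_{i,b}=G_{i,b}G_{i+1,b}\,G_{i+1,i}.
$$
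If $i>k$, in each row $a$ we use
$$
G_{i+1,i}\,G_{a,i}G_{a,i+1}=G_{a,i+1}G_{a,i}\,G_{i+1,i}.
$$
All other factors, and $\bp_A$, commute with $G_{i+1,i}$. Thus $G_{i+1,i}Y_k=Y'G_{i+1,i}$ for some operator $Y'$. By (\ref{proj}), $(1-\si_i)Y_k\psi=0$.

{\em Identification.} Expand $Y_k$ by choosing $f_{ab}$ or $g_{ab}$ in each factor. Each summand has the form $c(z)\,\bp_{w(A)}\hat s_w$, where $w$ is the ordered product of the chosen transpositions. On invariant functions $\hat s_w$ acts as multiplication by a matrix function. So $Y_k$ agrees on them with a difference operator $L=\sum_{|I|=k}a_I(z)\bp_I$.

Suppose that some $g_{ab}$ is chosen. Take the largest such $a$, and then the largest $b$ chosen in row $a$. The transpositions to the right of $(a\,b)$ fix $a$, and those to the left fix $b$. Hence $w(a)=b\notin A$. So only the summand without any $g$ contributes to $a_A$, and $a_A=f_{A,A^c}$. This is also the coefficient of $\bp_A$ in $\mD_k$. By Lemma \ref{linv}, $L-\mD_k$ commutes with all $\si_w$. Since its coefficient at $\bp_A$ vanishes, $L=\mD_k$.
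\end{proof}

By Proposition \ref{pY}, $[\mD_k,\mD_l]$ annihilates all invariant functions. By Lemma \ref{linv} it is zero, and Theorem \ref{th1} is proved. \hfill$\blacksquare$

\section{Reduction to three particles}\label{s4}

Here we prove Theorem \ref{th2}. Necessity of (\ref{three}) follows from Lemma \ref{lred}, so assume that (\ref{three}) holds.

\paragraph{The strategy of the proof.}
Suppose that some $\mF_{k,l}$ with $k+l\le N$ does not vanish identically, and choose one with $k+l$ minimal. Decreasing $N$, we may assume that $k+l=N\ge4$ and $k<l$. Write $F=\mF_{k,l}$. Then (\ref{comm}) holds, and in particular
\begin{equation}\label{heis}
[\mD_k,\mD_l]=F\,\bp.
\end{equation}
We prove two statements, the first by the Jacobi identity and the second by taking traces.

\begin{predl}\label{pc}
The function $F=F(\eta)$ does not depend on $z$, is holomorphic near $\eta=0$, and takes values in the centre of $\mU_N$.
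\end{predl}

\begin{predl}\label{pn}
The matrix $F(\eta)$ is nilpotent for a sequence of nonzero values of $\eta$ tending to $0$.
\end{predl}

By (B), $F$ then vanishes along this sequence, and hence identically. This contradiction proves Theorem \ref{th2}.

\subsection{Proof of Proposition \ref{pc}}

We regard $F$ as a function of $u_1,\dots,u_{N-1}$ and $\eta$. It is $\mU_N$-valued, commutes with all $\si_j$, and is holomorphic at $\eta=0$ for generic $u$. Write $F=\sum_{d\ge0}\eta^dF_d(u)$.

Let $j\notin\{k,l\}$, $1\le j<N$. By (\ref{comm}), $\mD_j$ commutes with $\mD_k$ and $\mD_l$, and hence with $F$. The coefficient of $\bp_{[1,j]}$ in $[\mD_j,F]=0$ shows that
\begin{equation}\label{per}
F\ \text{ is invariant under }\ u_j\to u_j-\eta,\qquad j\notin\{k,l\}.
\end{equation}
We show by induction on $d$ that $F_d$ is a constant central element. Suppose this is true for $F_0,\dots,F_{d-1}$. The coefficient of $\eta^{d+1}$ in (\ref{per}) then gives $\partial F_d/\partial u_j=0$. So $F_d=F_d(u_k,u_l)$.

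The transposition $s_{j,j+1}$ acts by $u_j\to-u_j$, $u_{j\pm1}\to u_{j\pm1}+u_j$. Commutation with $\si_j$ means that
\begin{equation}\label{Finv}
\cR_j(u_j)\,F_d(s_{j,j+1}u)=F_d(u)\,\cR_j(u_j).
\end{equation}
We use the following consequence of (A). Let $g$ be a matrix function of a vector variable $x$, and let $c$ be a fixed vector. Then
\begin{equation}\label{trick}
\cR_j(t)\,g(x+tc)=g(x)\,\cR_j(t)\ \text{ for all }x,t\quad\Longrightarrow\quad g(x+tc)=g(x).
\end{equation}
Indeed, applying the hypothesis three times shows that $g(x)$ commutes with $\cR_j(t)\cR_j(t')\cR_j(-t-t')$. By (A) it commutes with $\cR_j(t)$, which is invertible for generic $t$.

For $j\notin\{k,l\}$, relation (\ref{Finv}) has the form (\ref{trick}) with $x=(u_k,u_l)$, $t=u_j$ and $c=(\delta_{|j-k|,1},\delta_{|j-l|,1})$. There are three cases.
\begin{itemize}
\item If $k\ge2$, then $j=k-1$ and $j=l+1$ give $c=(1,0)$ and $c=(0,1)$.
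\item If $k=1$ and $N\ge5$, then $j=2$ and $j=N-2$ give the same two vectors.
\item If $k=1$ and $N=4$, then $j=2$ gives $c=(1,1)$, so $F_d=g(u_1-u_3)$. Now (\ref{Finv}) with $j=1$ has the form (\ref{trick}) with $x=u_1-u_3$, $t=u_1$ and $c=-2$.
\end{itemize}
In each case $F_d$ is constant. By (\ref{Finv}) it commutes with all $\cR_j(u)$, so it is central in $\mU_N$. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{pn}}

The three-body identity determines the poles of the $R$-matrix. The following lemma uses neither (A) nor (B), and is proved in Appendix A.

\begin{lemma}\label{lpole}
Let $R$ be a unitary $R$-matrix satisfying (\ref{three}) for all $\eta$.

1) The poles of $\cR$ are exactly the points of $\Gamma$. They are simple and their residues are invertible.

2) In the elliptic and trigonometric cases put $X=\res_{u=1}\cR(u)$. Adjoin a tensor factor number $0$, and let $X_0$ be $X$ acting in the factors $0,1$. Then for every $I$
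\begin{equation}\label{quasi}
\mD^I\big|_{z_1\to z_1+1}=X_0^{-1}\,\mD^I\,X_0.
\end{equation}
\end{lemma}

\subsubsection*{\underline{Elliptic and trigonometric cases.}}
Let $\eta$ be small and real, and fix $n\ge1$. Write $\mD^I=a_I(z)\bp_I$, let $e_I$ be the indicator vector of $I$, and put
$$
h_I(z)=\tr\big(F^{n-1}a_I(z)\,a_{I^c}(z-\eta e_I)\big),\qquad |I|=k.
$$
The coefficients depend on differences only, so
$$
\mD^I\mD^{I^c}=a_I(z)\,a_{I^c}(z-\eta e_I)\,\bp,\qquad \mD^{I^c}\mD^I=a_{I^c}(z)\,a_I(z+\eta e_I)\,\bp.
$$
As $F$ commutes with the $a_I$, definition (\ref{Fkl}) and cyclicity of the trace give
\begin{equation}\label{tele}
\tr F^n=\sum_{|I|=k}\big(h_I(z)-h_I(z+\eta e_I)\big).
\end{equation}
By (\ref{quasi}), the shift $z_1\to z_1+1$ conjugates $F$ by $X_0$. Since $F$ is constant, it commutes with $X_0$. Using (\ref{quasi}) again, we see that each $h_I$ is $1$-periodic in $z_1$. By (\ref{cov}) and centrality of $F$ we have $s_wh_I=h_{w(I)}$. Hence each $h_I$ is $1$-periodic in every variable.

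Fix generic imaginary parts of the $z_j$. The functions $h_I$ then have no poles as the real parts vary. Integrate (\ref{tele}) over the real parts in $[0,1]^N$. Since $\eta$ is real, the right side integrates to zero. Thus $\tr F^n=0$ for all $n\ge1$, and $F(\eta)$ is nilpotent.

\subsubsection*{\underline{Rational case.}}
There is no period to average over, and we use the zero of $\phi$ instead. The next lemma is proved in Appendix B. It is a matrix analogue of the truncation of the scalar operators to a finite lattice, for which see \cite{vDG}.

\begin{lemma}\label{lmod}
Let $\phi(z)=1/\hbar+1/z$, and let $R$ be a unitary $R$-matrix which is holomorphic for $z\ne0$. Let $\eta=-N\hbar/m$, where $m>N$ is coprime to $N$. Then there is a space $\mV$ of invariant functions of the differences $z_i-z_j$, and a subspace $\mV_0$ of finite codimension, such that:

1) both spaces are preserved by all $\mD_j$ and by the centre of $\mU_N$;

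2) evaluation at a certain point $z^*$ maps $\mV/\mV_0$ onto $\mH$.
\end{lemma}

By Lemma \ref{lpole} this applies to our $R$. Take $m$ large. On the finite-dimensional space $\mV/\mV_0$ we have $\bp=1$, and $F$ commutes with $\mD_k$ and $\mD_l$. So (\ref{heis}) gives $F^n=[\mD_k,\mD_lF^{n-1}]$, and all powers of $F$ are traceless on this space. Hence $F$ is nilpotent on $\mV/\mV_0$, and by 2) also on $\mH$. The values $-N\hbar/m$ tend to $0$. This proves Proposition \ref{pn} and Theorem \ref{th2}. \hfill$\blacksquare$

\section{Examples and discussion}\label{s5}

\subsection{On the hypotheses}\label{s51}

\subsubsection*{Theorem \ref{th1}.}
The theorem applies to every solution in the trigonometric classification of \cite{Sch,Pol2}, and to every rational solution of the AYBE, which satisfies (\ref{QYB}) and (\ref{unit}). The solution need not be a limit of the elliptic one.

The QYB is really needed in Lemma \ref{lskew}. Let $\varkappa$ be a non-scalar matrix with $\varkappa^2=1$, and put $T_{12}=P_{12}(\varkappa\otimes1)$. Then $T_{12}T_{23}=T_{13}T_{12}=T_{23}T_{13}$ and $T_{12}T_{21}=1$. So $R^\la(z)=\phi(\la,z)T$ satisfies (\ref{AYBE}) and (\ref{unit}), but it is not skew-symmetric.

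\subsubsection*{Theorem \ref{th2}.}
Condition (A) holds if the matrices $\cR(u)$ are diagonal in a common basis and no ratio of two different eigenvalues has the form $ce^{\nu u}$. Indeed, $\rho(u)\rho(v)\rho(-u-v)=1$ forces $\rho'/\rho$ to be constant. The triple products in (A) therefore separate the eigenspaces.

Condition (B) holds whenever the algebras $\mU_n$ are semisimple. This is so if $\cR(u)$ is Hermitian for real $u$, because $\mU_n$ is then closed under taking adjoints. It is also so if $\mU_n$ is a quotient of a Hecke algebra whose parameter is not a root of unity. In particular, the $U_q(\widehat{\rm gl}_M)$ $R$-matrix with generic $q$ satisfies (A) and (B). Thus Theorem \ref{th2} covers $R$-matrices outside the scope of Theorem \ref{th1}.

\subsection{Proof of Theorem \ref{th3}}

Identify $\mC^{15}$ with the polynomials of degree at most $4$ in $\xi,\zeta$, and put $a=\partial_\xi$, $b=\xi\partial_\zeta$, $c=\partial_\zeta$. Then $[a,b]=c$, the matrix $c$ commutes with $a$ and $b$, and $c^4\ne0=c^5$. Let $\phi(u)=1/u$ and
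\begin{equation}\label{heisR}
\cR(u)=u^{-1}\exp\big(u\,(a\otimes1+1\otimes b)\big).
\end{equation}
Unitarity and $\res_{u=0}R=P_{12}$ are clear. A subscript on $a,b,c$ will indicate the tensor factor. Then $r_i(u)=e^{uH_i}$ with $H_i=a_i+b_{i+1}$, and $[H_1,H_2]=-c_2$ commutes with $H_1$ and $H_2$. By the Baker-Campbell-Hausdorff formula,
$$
e^{uH_1}e^{(u+v)H_2}e^{vH_1}=e^{(u+v)(H_1+H_2)}\,e^{(v^2-u^2)c_2/2}=e^{vH_2}e^{(u+v)H_1}e^{uH_2}.
$$
This is (\ref{QYB}).

We now evaluate (\ref{F1}) one tensor factor at a time, using $e^{sa}e^{s'b}=e^{s'b}e^{sa}e^{ss'c}$. Let $1<j<N$ and $K_j=e^{-\eta a_j}e^{-\eta b_j}$. The $j$-th factors of $U_i(t)$ and $V_i(t)$ are:
$$
\begin{array}{c|ccc}
&j<i&j=i&j>i\\ \hline
U_i(t)&K_je^{\eta(t-\eta-z_j)c_j}&e^{-\eta b_j}&1\\
V_i(t)&1&e^{-\eta a_j}&K_je^{\eta(t-z_j)c_j}
\end{array}
$$
In the factors $1$ and $N$, both products in (\ref{F1}) equal $e^{-\eta a_1}$ and $e^{-\eta b_N}$ respectively. Since $e^{-\eta b_i}e^{-\eta a_i}=K_ie^{-\eta^2c_i}$, we obtain
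$$
V_i(z_i)U_i(z_i+\eta)=K\,E(z_i),\qquad U_i(z_i)V_i(z_i-\eta)=K\,E(z_i-\eta),
$$
where
$$
K=e^{-\eta a_1}K_2\cdots K_{N-1}e^{-\eta b_N},\qquad E(t)=\exp\Big(\eta\sum_{j=2}^{N-1}(t-z_j)c_j\Big).
$$
So (\ref{F1}) is a sum of residues at the points $t=z_i$ and $t=z_i-\eta$:
\begin{equation}\label{Fres}
\mF_{1,N-1}=\eta K\sum\res_t\ \frac{E(t)}{\prod_{j=1}^N(t-z_j)(z_j-t-\eta)}.
\end{equation}

For $N=3$ the numerator is a polynomial of degree $4$ and the denominator has degree $6$. Hence $\mF_{1,2}=0$, and the operators commute by Lemma \ref{lred}.

For $N=4$ the denominator is monic of degree $8$. Only the terms of order $7$ and $8$ in the exponential series contribute, and the latter is a multiple of $c_2^4c_3^4$. Therefore
$$
c_2\,\mF_{1,3}=\frac{\eta^8}{7!}\,K\,c_2(c_2+c_3)^7=\frac{35\,\eta^8}{7!}\,K\,c_2^4c_3^4\ne0.
$$
By Lemma \ref{lred} the four-particle operators do not commute. \hfill$\blacksquare$

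\medskip

This example shows that the four-body identity cannot be derived from (\ref{QYB}), (\ref{unit}) and (\ref{three}) by an argument valid for every $\phi$. It violates (A), and its $\phi$ has neither a period nor a zero. It therefore leaves open whether (A) and (B) are needed for the functions (\ref{phi}).

\section{Appendices}

\subsection{Appendix A: proof of Lemma \ref{lpole}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

{\bf 1)} Fix $\ga\in\mC$ and put $x=\eta+\ga+t$ in (\ref{three}). For generic $y$ and $\eta$, only the two terms containing $\cR_1(x-\eta)$ can be singular at $t=0$. Both end with the factor $\cR_1(-x)$, which is regular and invertible there. Hence
\begin{equation}\label{reg}
\cR_1(\ga+t)\,W_2(y+\ga+t)-W_2(y)\,\cR_1(\ga+t)\quad\text{is regular at }t=0.
\end{equation}
For generic $y$ the coefficients of the polar part are holomorphic at $\eta=0$, so (\ref{reg}) also holds for $\eta=0$. In that case $W(y)=\wp(\hbar)-\wp(y)$, and we find that
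$$
\big(\wp(y)-\wp(y+\ga+t)\big)\,\cR(\ga+t)
$$
is regular at $t=0$. If $\ga$ is a pole of $\cR$, this forces $\wp(y+\ga)=\wp(y)$, that is, $\ga\in\Gamma$. Since $\wp'\not\equiv0$, the pole is simple.

For $\ga\in\Gamma$ let $X^\ga=\res_{u=\ga}\cR(u)$. The double pole of $\cR(u)\cR(-u)=\wp(\hbar)-\wp(u)$ at $\ga$ gives $X^\ga X^{-\ga}=1$. This proves 1).

\medskip\noindent
{\bf 2)} Let $X_i^\ga$ denote $X^\ga$ acting in the factors $i,i+1$. The residue of (\ref{reg}) is $X_1^\ga W_2(y+\ga)=W_2(y)X_1^\ga$. By unitarity,
$$
W(y)=\big(\wp(\hbar)-\wp(y')\big)\,\cR(y)\cR(y')^{-1},\qquad y'=y+\eta,
$$
and $y,y'$ are independent variables. It follows that $\cR_2(y)^{-1}X_1^\ga\cR_2(y+\ga)$ does not depend on $y$. Letting $y\to0$ and using $(X^0)^2=1$, we get
\begin{equation}\label{pass}
X_i^\ga\,\cR_{i+1}(y+\ga)=\cR_{i+1}(y)\,X_{i+1}^0X_i^\ga X_{i+1}^\ga.
\end{equation}
Recall that $X=X^1$. We claim that
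\begin{equation}\label{chain}
X_0\,\cR_1(y_1+1)\cdots\cR_k(y_k+1)=\cR_1(y_1)\cdots\cR_k(y_k)\,Z_k,
\end{equation}
where $Z_k$ is a word in the constant matrices $X_i^0$, $X_i^1$ with $i\le k$, in which $X_k^1$ occurs exactly once. For $k=0$ take $Z_0=X_0$. For the induction step, move $\cR_{k+1}(y_{k+1}+1)$ to the left through $Z_k$. Letters with $i<k$ commute with it. By (\ref{pass}) each letter $X_k^0$ leaves its argument unchanged. The single letter $X_k^1$ lowers the argument by $1$ and produces a single $X_{k+1}^1$. This proves (\ref{chain}).

The function $\phi$ is $1$-periodic. If $1\in I$, then $\bar\mR_I$ involves neither $z_1$ nor the first tensor factor, so (\ref{quasi}) is clear. For $I=\{2,\dots,k+1\}$, formula (\ref{cov}) gives
$$
\mD^I=f_{I,I^c}\,S\,\bp_I\,S^{-1},\qquad S=r_1(z_1-z_2)\cdots r_k(z_1-z_{k+1}).
$$
By (\ref{chain}) the shift $z_1\to z_1+1$ sends $S$ to $X_0^{-1}SZ_k$. As $Z_k$ is constant, (\ref{quasi}) follows. For any other $I$ with $1\notin I$, the operator $\mD^I$ is conjugate to one of these by a product of $\si_i$ with $i\ge2$. Such a product commutes with $X_0$ and with the shift of $z_1$. \hfill$\blacksquare$

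\subsection{Appendix B: proof of Lemma \ref{lmod}}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Let $\mV$ consist of the invariant meromorphic functions of the differences $z_i-z_j$ which are holomorphic outside the hyperplanes $z_i-z_j\in\eta\mZ$. For invariant $\psi$, formula (\ref{cov}) gives
\begin{equation}\label{act}
(\mD_k\psi)(z)=\sum_{|I|=k}\Big(\prod_{i\in I,\ j\notin I,\ i<j}\phi(z_j-z_i)\Big)\,\mR_I(z)\,P_{w_I}\,\psi(z^I).
\end{equation}
Here $\mR_I$ is $\bar\mR_I$ with $R$ in place of $\bar R$. The point $z^I$ lists first the $z_i-\eta$ with $i\in I$ and then the $z_j$ with $j\notin I$, each group in its original order. The coefficients in (\ref{act}) are holomorphic outside the hyperplanes $z_i=z_j$. Hence $\mD_k$ preserves $\mV$.

Let $\Omega$ be the set of points $z$ for which there exist an $N$-cycle $\pi\in S_N$ and integers $n_i\ge0$ such that
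\begin{equation}\label{Om}
z_i-z_{\pi(i)}=\hbar+n_i\eta\quad\text{for all }i,\qquad\text{and }\ i<\pi(i)\ \text{ whenever }n_i=0.
\end{equation}
Summing over $i$ gives $\sum n_i=m$, so $\Omega$ is finite modulo simultaneous translations. At a point of $\Omega$, for $i\ne j$,
\begin{equation}\label{diff}
z_i-z_j=q\hbar+n\eta,\qquad 1\le q\le N-1,
\end{equation}
where $n$ is a sum of $q$ of the numbers $n_1,\dots,n_N$. This is not in $\eta\mZ$, because $q\hbar/\eta=-qm/N$ is not an integer. So all functions in $\mV$ are holomorphic on $\Omega$. Those which vanish on $\Omega$ form a subspace $\mV_0$ of finite codimension. The centre of $\mU_N$ commutes with the $\si_w$, and so preserves $\mV$ and $\mV_0$.

\paragraph{The operators preserve $\mV_0$.}
Let $z\in\Omega$ and consider the term of (\ref{act}) with a given $I$. Suppose that $n_i=0$ for some $i\in I$ with $\pi(i)\notin I$. Then $i<\pi(i)$, so the term contains the factor $\phi(z_{\pi(i)}-z_i)=\phi(-\hbar)=0$. All its other factors are finite, so it vanishes.

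Otherwise we claim that $z^I\in\Omega$. The shift lowers $n_i$ by $1$ if $i\in I$ and $\pi(i)\notin I$. It raises $n_i$ by $1$ if $i\notin I$ and $\pi(i)\in I$, and leaves the other $n_i$ unchanged. So the new numbers are nonnegative. A new zero arises only when $i\in I$ and $\pi(i)\notin I$, and then particle $i$ precedes particle $\pi(i)$ in $z^I$. An old zero survives only when both particles are in the same group, and then their order is kept. This proves the claim. Therefore $\mD_k\mV_0\subset\mV_0$.

\paragraph{Surjectivity.}
Since $m>N$, there is a point $z^*\in\Omega$ with all $n_i\ge1$. At this point $1\le n\le m-1$ in (\ref{diff}). An equality $z_i^*-z_j^*=\pm\hbar$ would mean $(q\mp1)m=nN$, which is impossible as $m$ is coprime to $N$. So the symmetric function $\Phi=\prod_{i\ne j}\phi(z_i-z_j)$ is finite and nonzero at $z^*$.

The permutations of $z^*$ are distinct modulo translations. Choose a polynomial $h$ in the differences $z_i-z_j$ which equals $1$ at $z^*$ and $0$ at its other permutations. For $v\in\mH$ put
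$$
\psi=\Phi\sum_{w\in S_N}\si_w(hv).
$$
A reduced word for $w$ produces each denominator $\phi(z_i-z_j)$ at most once, and $\Phi$ cancels them all. Hence $\psi\in\mV$ and $\psi(z^*)=\Phi(z^*)v$. \hfill$\blacksquare$

\end{document}
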